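\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\arabic*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bz}{\bar\zeta}
\newcommand{\eps}{\varepsilon}

\title{Sharp Conditions for Regular Variation of\\ Preferential Attachment Models in Sequence Spaces}
\author{Claude}
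\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the degree sequence of a linear preferential attachment graph, observed after a random number $N$ of steps, is regularly varying. For $N$ independent of the graph we give necessary and sufficient conditions in every separable Banach sequence space. In a symmetric space they say that $N$ is regularly varying and that the space contains the sequence $(i^{-\gamma})$, where $n^\gamma$ is the growth rate of a fixed degree. We then allow $N$ to depend arbitrarily on the graph. In $\ell_p$ with $p>1/\gamma$, the degree sequence is regularly varying exactly when $N^\gamma$ times its almost sure scaling limit is. This can fail for regularly varying $N$, but the tail index cannot change. Finally, we find the tail of the $\ell_p$-norm for $p\le1/\gamma$. At the critical exponent the answer is insensitive to dependence if and only if $\gamma>1/2$.
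\end{abstract}

\section{Introduction}

Preferential attachment graphs, which go back to \cite{BA} and \cite{BRST}, describe networks in which well-connected vertices attract many of the new edges; see \cite[Chapter 8]{vdH} for an account. In the linear model considered here, each new vertex sends out $l$ edges. Each edge picks its endpoint with probability proportional to the current \emph{weight}, which is the in-degree plus an offset $\beta>0$. Let $D(n)=(D_1(n),D_2(n),\dots)$ be the sequence of weights after $n$ steps. The limits
\[
\zeta_i=\lim_{n\to\infty}n^{-\gamma}D_i(n),\qquad \gamma:=\frac l{l+\beta},
\]
exist almost surely, by a martingale argument going back to \cite{Mori}. For closely related versions of the model, convergence to $\zeta=(\zeta_i)_i$ in $\ell_p$, $p>1/\gamma$, was shown in distribution in \cite{PRR} and almost surely in \cite{Sen} and \cite{JZ}.

Jan\ss en and Ziegenbalg \cite{JZ} proposed to study the extremes of such a network by observing it at a heavy-tailed random time $N$. Their main result in sequence space \cite[Theorem 4.1]{JZ}, which is the strongest on this question that we know of, is the following. If $N$ is regularly varying with index $\alpha$ and independent of the graph, then $D(N)$ is regularly varying with index $\alpha/\gamma$ for every norm dominated by an $\ell_p$-norm with $p>1/\gamma$. This leaves three questions.
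\begin{itemize}
\item Which norms are admissible, and must $N$ be regularly varying? Domination by an $\ell_p$-norm excludes the critical exponent $p=1/\gamma$ and many norms near it.
\item What survives without independence? The time at which a network is observed may well depend on how it has developed.
\item What are the extremes of $\|D(N)\|_p$ for $p\le1/\gamma$? In the Barab\'asi--Albert case $\beta=l$ this range includes the sum of squared degrees.
\end{itemize}

We answer the first question with a necessary and sufficient condition that holds in every separable Banach sequence space. If the unit vectors form a basis, then $D(N)$ is regularly varying if and only if $N$ is regularly varying and $\zeta$ lies in the space. For symmetric spaces the second condition means that $(i^{-\gamma})_i$ lies in the space. For the second question, we show that independence cannot simply be deleted, not even for the maximum degree. However, for the norms of \cite{JZ} and any $N$ at all, $D(N)$ is regularly varying if and only if $N^\gamma\zeta$ is. For the third question we give exact tail asymptotics. These need no independence for $p<1/\gamma$, and at $p=1/\gamma$ they need none precisely when $\beta<l$.

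From \cite{JZ} we take the model, the moments of $\zeta$, its representation by independent beta variables (see also \cite{Mori,BBCS,Sen}) and the plan of using a Breiman type theorem. We add the observation that $D(n)$, rescaled and shifted, is the conditional expectation of $\zeta$ in any norm, and an integrability theorem for $\zeta$ proved by the method of Hoffmann-J\o rgensen \cite{HJ}. The necessity of regular variation of $N$ rests on the converse Breiman theorem of \cite{JMRS}.

Section~\ref{s:model} recalls the model and collects estimates for its limit. In Section~\ref{s:main} we describe the spaces in which the rescaled weights converge (Propositions~\ref{p:conv} and~\ref{p:crit}) and prove the main result (Theorem~\ref{t:main}). Section~\ref{s:dep} treats dependent observation times (Theorem~\ref{t:dep}), and Section~\ref{s:small} the exponents $p\le1/\gamma$ (Theorem~\ref{t:small}). The longer proofs are in Appendix~\ref{s:app}.

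\section{Background on the Model}\label{s:model}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $(x)_q:=\Gamma(x+q)/\Gamma(x)$. A function is \emph{rapidly decreasing} if it decays faster than every power of its argument. We write $e_i$ for the unit vectors, $P_kx:=\sum_{i\le k}x_ie_i$ and $Q_kx:=x-P_kx$.

\subsection{The Graph and the Urn}

Fix $l\in\N$, $\beta>0$ and a finite directed graph on the vertices $1,\dots,v$. In step $n$ the vertex $v+n$ arrives and attaches its $l$ edges one by one, and the weights are updated after each edge. As in \cite{JZ}, the new vertex is either excluded as an endpoint of its own edges (Model 0) or admitted (Model 1). We put $D_i(n)=0$ for $i>v+n$.

Both models are described by one urn \cite[Lemma 2.1]{JZ}. It starts with $s$ colours, where $s=v$ in Model 0 and $s=v+1$ in Model 1. The amounts $a_1,\dots,a_s\in\beta+\N_0$ are the initial weights. Each draw picks a colour with probability proportional to its amount and raises that amount by one. After every $l$th draw a new colour $i$ enters with amount $a_i=\beta$. Let $C(m)$ be the sequence of amounts after $m$ draws, and let $\F_m$ be generated by these draws. Then $D(n)=P_{v+n}C(ln)$. The total amount is
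\[
S_m=S_0+m+\beta\lfloor m/l\rfloor=m/\gamma+O(1).
\]
Colour $i$ enters at time $m_i:=l(i-s)_+$, and we put $\sigma_i:=S_{m_i}$.

Let $U(m)$ be the total amount of a fixed set of colours present at time $k$. Since $(x+1)_q=(1+q/x)(x)_q$, we have, for $m\ge k$ and $q>-U(k)$,
\begin{equation}\label{e:mart}
\E\bigl((U(m))_q\mid\F_k\bigr)=(U(k))_q\,g_{k,m}(q),\qquad g_{k,m}(q):=\prod_{j=k}^{m-1}\Bigl(1+\frac q{S_j}\Bigr).
\end{equation}
For fixed $q$, uniformly in $m\ge k\ge1$ with $S_k>-q$,
\begin{equation}\label{e:g}
g_{k,m}(q)=(m/k)^{q\gamma}e^{O(1/k)}.
\end{equation}

\subsection{The Almost Sure Limit}

We quote the following facts from \cite[Sections 2.2 and 3.3]{JZ}. Put $Z_k:=\zeta_1+\dots+\zeta_k$ and $\psi_k:=\zeta_k/Z_k$.

\begin{lemma}\label{l:known}
\begin{enumerate}
\item We have $n^{-\gamma}D_i(n)\to\zeta_i$ almost surely and in every $L^q$, $q<\infty$. For $z>0$,
\begin{equation}\label{e:mellin}
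\E\zeta_i^z=(a_i)_z\prod_{j=0}^{l-1}\frac{\Gamma\bigl((\sigma_i+j)/(l+\beta)\bigr)}{\Gamma\bigl((\sigma_i+j+z)/(l+\beta)\bigr)}.
\end{equation}
\item For every $k$ the variables $\psi_1,\dots,\psi_k,Z_k$ are independent. For $k>s$, $\psi_k$ has the $\mathsf{Beta}(\beta,\sigma_k-\beta)$ distribution.
\end{enumerate}
\end{lemma}

Letting $z\downarrow0$ in \eqref{e:mellin} shows that $\zeta_i>0$ almost surely. By analyticity, \eqref{e:mellin} holds for all complex $z$ with $\operatorname{Re}z>0$, and its right-hand side has no zeros there.

Define $\G_k:=\sigma(\psi_1,\dots,\psi_k)$ and
\[
\bz:=(\E\zeta_i)_i,\qquad r_n:=Q_{v+n}\bz,\qquad
\Pi_k:=\frac{Z_k}{\E Z_k},\qquad \xi_k:=\frac{\psi_k}{\E\psi_k},\qquad A_k:=\frac{1-\psi_k}{\E(1-\psi_k)},
\]
the last two for $k>s$. For $j>k$, the vector $(Z_k,\zeta_{k+1},\dots,\zeta_j)$ is a function of $\psi_{k+1},\dots,\psi_j,Z_j$. Hence Lemma~\ref{l:known} gives, for $k>s$,
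\begin{equation}\label{e:stick}
\zeta_k=\bz_k\xi_k\Pi_k,\qquad \Pi_{k-1}=A_k\Pi_k,\qquad (\Pi_k,Q_k\zeta)\text{ is independent of }\G_k.
\end{equation}
We fix $k_0>s$ with $\sigma_{k_0}\ge\max(16,2\beta+2)$.

\begin{lemma}\label{l:est}
Let $q\in[1,\infty)$.
\begin{enumerate}
\item We have $\bz_i\sim\beta i^{-\gamma}$, and $\|\zeta_i\|_{L^q}+\|n^{-\gamma}D_i(n)\|_{L^q}\le C_qi^{-\gamma}$ for all $i,n\in\N$.
\item There are constants $c_n=n^\gamma e^{O(1/n)}$ such that, coordinatewise,
\begin{equation}\label{e:M}
M_n:=D(n)/c_n+r_n=\E(\zeta\mid\F_{ln}).
\end{equation}
\item We have $\|n^{-\gamma}D_i(n)-\zeta_i\|_{L^q}\le C_qn^{-\gamma/2}$ for all $i,n\in\N$.
\item The sequence $(\Pi_k)_{k\ge s}$ is bounded in $L^q$, with $\operatorname{Var}\Pi_k\le1/\sigma_k$ and $\Pp(\Pi_k>2)\le(2/e)^{\sigma_k}$. Moreover $\Pi_k\to1$ almost surely, and $\zeta$ is almost surely a function of $(\psi_k)_k$.
\item For $k\ge k_0$ and $x,\lambda\ge1$, we have $\Pp(\xi_k>\lambda x)\le\lambda^\beta e^{-\beta(\lambda-1)/2}\,\Pp(\xi_k>x)$.
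\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:est}.

\section{Regular Variation in General Sequence Spaces}\label{s:main}

\subsection{Framework}

\begin{definition}
A \emph{sequence space} is a separable Banach space $(B,\|\cdot\|)$ of real sequences that contains every $e_i$ and on which the coordinates are continuous. It has a \emph{standard basis} if $P_kx\to x$ for all $x\in B$. It is \emph{solid} if $x\in B$ and $|y_i|\le|x_i|$ for all $i$ imply $y\in B$ and $\|y\|\le\|x\|$. It is \emph{symmetric} if it is solid and all permutations of the coordinates are isometries.
\end{definition}

By the Lusin--Souslin theorem, the Borel sets of $B$ are exactly the Borel sets of $\R^\N$ contained in $B$. A solid space has a standard basis. Otherwise some $x\in B$ would have infinitely many disjoint blocks of norm at least $\eps$, and the restrictions of $x$ to unions of these blocks would form an uncountable $\eps$-separated set.

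We use $\M$-convergence as in \cite{HL,LRR,JZ}. It concerns measures on $B\setminus\{0\}$ that are finite on sets bounded away from $0$, tested against bounded continuous functions that vanish near $0$. A random element $X$ is \emph{regularly varying} in $B$ if $\Pp(X/t\in\cdot)/\Pp(\|X\|>t)$ converges in this sense to a nonzero measure $\mu$ as $t\to\infty$. Then $\mu(\lambda\,\cdot)=\lambda^{-\kappa}\mu$ for some \emph{index} $\kappa>0$. The \emph{spectral measure} is the limit law of $X/\|X\|$ given $\|X\|>t$.

Let $T>0$ be regularly varying. We call $X$ \emph{$T$-negligible} if $\Pp(\|X\|>\eps t)=o(\Pp(T>t))$ for some, and hence every, $\eps>0$. Adding such an element to $Y$ does not change an $\M$-limit of $\Pp(Y/t\in\cdot)/\Pp(T>t)$, because uniformly continuous test functions suffice \cite[Theorem 2.1]{LRR}.

The next lemma is a form of Breiman's theorem for dependent factors. Results of this kind are known, see \cite{MRR,FM,WR,JZ,BMM}. We include the short proof.

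\begin{lemma}\label{l:breiman}
Let $T>0$ be regularly varying with index $\kappa$, and let $V$ take values in a separable Banach space. Suppose that the law of $V$ given $T>t$ converges weakly to the law of some $V^*$, and that $\sup_{t\ge0}\E(\|V\|^q\mid T>t)<\infty$ for some $q>\kappa$. Then, in the sense of $\M$-convergence,
\[
\frac{\Pp(TV/t\in\cdot)}{\Pp(T>t)}\to\mu_{V^*}:=\int_0^\infty\Pp(yV^*\in\cdot)\,\kappa y^{-\kappa-1}\dd y .
\]
In particular, $TV$ is $T$-negligible if $V^*=0$.
\end{lemma}

\begin{proof}
Let $f$ be bounded, continuous and zero on $\{\|x\|\le\eps\}$. Given $T>\eta t$, the pair $(T/t,V)$ converges weakly to a Pareto variable on $(\eta,\infty)$ and an independent copy of $V^*$. Therefore
\[
\frac{\E(f(TV/t);T>\eta t)}{\Pp(T>t)}\to\int_\eta^\infty\E f(yV^*)\,\kappa y^{-\kappa-1}\dd y.
\]
By Markov's inequality and Karamata's theorem, for large $t$,
\[
\Pp(T\|V\|>\eps t,\,T\le\eta t)\le(\eps t)^{-q}\int_0^{\eta t}qu^{q-1}\E(\|V\|^q;T>u)\dd u\le C\eps^{-q}\eta^{q-\kappa}\Pp(T>t).
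\]
Now let $\eta\to0$, noting that $\E\|V^*\|^\kappa<\infty$ by Fatou's lemma.
\end{proof}

For the converse direction we use \cite[Theorem 2.3, Remark 2.4 and Section 4]{JMRS}.

\begin{lemma}\label{l:inverse}
Let $T,Y>0$ be independent. Suppose that $\E Y^q<\infty$ for some $q>\kappa>0$, and that $\E Y^{\kappa+\mathrm i\theta}\ne0$ for all real $\theta$. If $TY$ is regularly varying with index $\kappa$, then so is $T$.
\end{lemma}

\subsection{Convergence in an Arbitrary Norm}

The moment and convergence conditions needed for Lemma~\ref{l:breiman} follow from the mere fact that $\zeta$ belongs to the space.

\begin{prop}\label{p:conv}
Let $B$ be a sequence space.
\begin{enumerate}
\item $\Pp(\zeta\in B)$ is $0$ or $1$.
\item If $\zeta\in B$ almost surely, then $\E\|\zeta\|^q<\infty$ for all $q>0$. Moreover $\bz\in B$, $M_n\to\zeta$ almost surely in $B$, and $\sup_n\|M_n\|$ has moments of all orders.
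\item The sequence $n^{-\gamma}D(n)$ converges almost surely in $B$ if and only if $\zeta\in B$ almost surely and $\|r_n\|\to0$.
\end{enumerate}
\end{prop}

We prove this in Appendix~\ref{a:conv}. Membership of $\zeta$ is easy to decide in the usual spaces.

\begin{prop}\label{p:crit}
Let $G_1,G_2,\dots$ be independent $\mathsf{Gamma}(\beta,1)$ variables.
\begin{enumerate}
\item If $B$ is solid, then $\zeta\in B$ almost surely if and only if $(i^{-\gamma}G_i)_i\in B$ almost surely.
\item If $B$ is symmetric, then $\zeta\in B$ almost surely if and only if $(i^{-\gamma})_i\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
1) Take independent $\mathsf{Gamma}(\sigma_i,1)$ variables $G_i'$, independent of the graph. The variables $G_i:=\psi_iG_i'$, $i>s$, are independent and $\mathsf{Gamma}(\beta,1)$. By Chernoff's bound and the Borel--Cantelli lemma, $G_i'/\sigma_i\to1$, so $\xi_i\sim G_i/\beta$. Now \eqref{e:stick} and Lemma~\ref{l:est} give $\zeta_i\sim i^{-\gamma}G_i$ almost surely.

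2) The count $R(u):=\#\{i:i^{-\gamma}G_i>u\}$ is a sum of independent indicators. Its mean is $bu^{-1/\gamma}+O(1)$, where $b=\E G_1^{1/\gamma}$. Chebyshev's inequality along $u=k^{-2\gamma}$, the Borel--Cantelli lemma and monotonicity give $R(u)\sim bu^{-1/\gamma}$ almost surely as $u\to0$. Thus the $k$th largest term of $(i^{-\gamma}G_i)_i$ is asymptotic to $b^\gamma k^{-\gamma}$, and the claim follows from 1).
\end{proof}

\subsection{Main Result}

\begin{theorem}\label{t:main}
Let $B$ be a sequence space, and let $N$ be a positive integer-valued random variable independent of the graph process. Let $\alpha>0$ and $\kappa:=\alpha/\gamma$. Then $D(N)$ is regularly varying in $B$ with index $\kappa$ if and only if the following three conditions hold:
\begin{enumerate}[label=\alph*)]
\item $N$ is regularly varying with index $\alpha$;
\item $\zeta\in B$ almost surely;
\item $N^\gamma r_N$ is $N^\gamma$-negligible.
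\end{enumerate}
If $B$ has a standard basis, then c) follows from a) and b). Under a)--c),
\begin{equation}\label{e:limit}
\frac{\Pp(D(N)/t\in\cdot)}{\Pp(N^\gamma>t)}\to\mu_\zeta,\qquad \Pp(\|D(N)\|>t)\sim\E\|\zeta\|^\kappa\;\Pp(N^\gamma>t),
\end{equation}
and the spectral measure is $\E\bigl(\|\zeta\|^\kappa;\,\zeta/\|\zeta\|\in\cdot\,\bigr)/\E\|\zeta\|^\kappa$.
\end{theorem}

\begin{proof}
Put $T:=N^\gamma$. Condition a) says that $T$ is regularly varying with index $\kappa$.

\emph{Sufficiency.} Assume a) and b). By Proposition~\ref{p:conv} and Lemma~\ref{l:breiman}, $\Pp(T\zeta/t\in\cdot)/\Pp(T>t)\to\mu_\zeta$. Also $n^{-\gamma}c_nM_n-\zeta\to0$ in $L^q(B)$ for all $q$. By independence, Lemma~\ref{l:breiman} applies to $V=c_NM_N/T-\zeta$ with $V^*=0$. Thus $TV$ is $T$-negligible. Since
\[
D(N)-T\zeta=TV-c_Nr_N,
\]
we have shown that, under a) and b),
\begin{equation}\label{e:c}
\text{c) holds}\iff D(N)-T\zeta\text{ is $T$-negligible}.
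\end{equation}
This gives \eqref{e:limit} under a)--c), and integrating over $y$ in $\mu_\zeta$ gives the spectral measure. If $B$ has a standard basis, then $\bz\in B$ implies $r_n\to0$, and c) follows from Lemma~\ref{l:breiman} with $V=r_N$.

Conversely, let $D(N)$ be regularly varying with index $\kappa$ and limit measure $\mu$. By homogeneity, the sets $\{|x_i|>\delta\}$ are $\mu$-continuity sets. They are bounded away from $0$ and cover $B\setminus\{0\}$.

\emph{Necessity of a).} Choose $i$ with $\mu(|x_i|>1)>0$. Then
\begin{equation}\label{e:h}
h(t):=\Pp(D_i(N)>t)\sim\mu(|x_i|>1)\,\Pp(\|D(N)\|>t),
\end{equation}
so $D_i(N)$ is regularly varying with index $\kappa$. As $\zeta_i>0$, there is $c>0$ with $\Pp(D_i(n)>cn^\gamma)\ge1/2$ for large $n$. By independence, $\Pp(T>t)\le2h(ct)$ for large $t$. Conditioning on $N$ and using part 3) of Lemma~\ref{l:est} with $q>4\kappa$, we get for every $j$ and $\eps>0$
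\begin{equation}\label{e:coord}
\Pp(|D_j(N)-T\zeta_j|>\eps t)\le\Pp(T>t^{3/2})+C(\eps t)^{-q}t^{3q/4}=o(h(t)).
\end{equation}
Hence $T\zeta_i$ is regularly varying with index $\kappa$, and its tail is asymptotic to $h$. The Mellin transform \eqref{e:mellin} has no zeros, so Lemma~\ref{l:inverse} gives a).

\emph{Necessity of b).} Now $h(t)\sim\E\zeta_i^\kappa\,\Pp(T>t)$ by Lemma~\ref{l:breiman}. By \eqref{e:h}, $\Pp(D(N)/t\in\cdot)/\Pp(T>t)\to b\mu$ for some $b\in(0,\infty)$. On the other hand, \eqref{e:coord} and Lemma~\ref{l:breiman} in $\R^k$ give
\[
\Pp(P_kD(N)/t\in\cdot)/\Pp(T>t)\to\mu_{P_k\zeta}\quad\text{for every }k.
\]
Regard $b\mu$ and $\mu_\zeta$ as measures on $\R^\N\setminus\{0\}$. Their restrictions to any set $\{|x_j|>\delta\}$ are finite and have the same finite-dimensional marginals. Therefore $b\mu=\mu_\zeta$. Since $\mu$ is carried by $B$, this forces $\Pp(\zeta\notin B)=0$.

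\emph{Necessity of c).} Write $X=D(N)$, $Y=T\zeta$ and $\Pp_t=\Pp/\Pp(T>t)$. Both $\Pp_t(X/t\in\cdot)$ and $\Pp_t(Y/t\in\cdot)$ converge to $\mu_\zeta$ in $B$. Fix $\eps,\eta>0$ and let $t\to\infty$ along an arbitrary sequence. Since $\zeta_1>0$, there is $\delta>0$ with
\[
\mu_\zeta(\|x\|\ge\eps/2,\ x_1\le2\delta)<\eta.
\]
The restrictions of our measures to $\{x_1>\delta\}$ converge weakly. By Prokhorov's theorem there is a compact $K\subset B$ with $\Pp_t(X_1>\delta t,\,X/t\notin K)\le\eta$ along the sequence, and likewise for $Y$. On the compact set $K-K$, norm convergence and coordinatewise convergence agree. So there are $k$ and $\delta'<\delta$ such that $x\in K-K$ and $\max_{j\le k}|x_j|\le\delta'$ imply $\|x\|\le\eps$.

Suppose that $\|X-Y\|>\eps t$ and $\max_{j\le k}|X_j-Y_j|\le\delta't$. One of $X/t$ and $Y/t$ has norm above $\eps/2$. Either its first coordinate is at most $2\delta$, or both first coordinates exceed $\delta$ and one of the two points lies outside $K$. With \eqref{e:coord} we obtain $\limsup\Pp_t(\|X-Y\|>\eps t)\le4\eta$. Thus $X-Y$ is $T$-negligible, and \eqref{e:c} gives c).
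\end{proof}

Together with Proposition~\ref{p:crit} this yields a deterministic criterion.

\begin{cor}\label{c:sym}
Let $B$ be symmetric and let $N$ be independent of the graph process. Then $D(N)$ is regularly varying in $B$ if and only if $N$ is regularly varying with a positive index and $(i^{-\gamma})_i\in B$.
\end{cor}

In the following examples $N$ is regularly varying and independent of the graph.

\begin{ex}
By Corollary~\ref{c:sym}, $D(N)$ is regularly varying in $c_0$, and it is regularly varying in $\ell_p$ if and only if $p>1/\gamma$. The positive statements are \cite[Theorem 4.1]{JZ}; weaker norms follow by continuous mapping.

Next let $\Phi$ be an Orlicz function, and let $B=\{x:\sum_i\Phi(\lambda|x_i|)<\infty\text{ for all }\lambda>0\}$ with the Luxemburg norm. The criterion becomes
\[
\int_0^1\Phi(u)\,u^{-1-1/\gamma}\dd u<\infty.
\]
For $\Phi(u)\sim u^{1/\gamma}(\log(1/u))^{-\theta}$ as $u\to0$, it holds exactly when $\theta>1$. None of these norms is dominated by an $\ell_p$-norm with $p>1/\gamma$.
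\end{ex}

\begin{ex}
Let $w_i=i^\gamma(\log(i+1))^{-\theta}$ and $B=\{x:w_ix_i\to0\}$, with the norm $\sup_iw_i|x_i|$. This space is solid, and $G_i/(\log(i+1))^\theta\to0$ almost surely exactly when $\theta>1$. So $D(N)$ is regularly varying in $B$ exactly when $\theta>1$, although $(i^{-\gamma})_i\in B$ for all $\theta>0$.
\end{ex}

\begin{ex}
Condition c) cannot be omitted in general. Let $I_k=\{2^k,\dots,2^{k+1}-1\}$ for $k\ge1$, and let $\epsilon_i$ be $1$ on the first half of $I_k$ and $-1$ on the second half. Put
\[
f_k(x)=2^{-3k/4}\sum_{i\in I_k}\epsilon_ix_i/\bz_i,\qquad B=\{x\in c_0:f_k(x)\to0\},\qquad\|x\|=\|x\|_\infty+\sup_k|f_k(x)|.
\]
Writing $\zeta_i/\bz_i=\xi_i+\xi_i(\Pi_i-1)$, Lemma~\ref{l:est} gives $\E|f_k(\zeta)|=O(2^{-k/4})$. So b) holds. But $\|r_n\|\ge c2^{k/4}$ whenever $v+n$ lies in the middle half of $I_k$. Hence c) fails if $\Pp(N\ge n)=n^{-\alpha}$.
\end{ex}

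\section{Dependent Observation Times}\label{s:dep}

From now on $N$ is any positive integer-valued random variable on the same probability space as the graph. It need not be a stopping time.

\begin{theorem}\label{t:dep}
Let $B$ be a sequence space.
\begin{enumerate}
\item Suppose that $B\supset\ell_p$ for some $p>1/\gamma$. Then $D(N)$ is regularly varying in $B$ if and only if $N^\gamma\zeta$ is, and the limit measures agree.
\item Suppose that $\zeta\in B$ almost surely and $\|r_n\|\to0$. If $N$ is regularly varying with index $\alpha>0$, then $\Pp(\|D(N)\|>t)=t^{-\alpha/\gamma+o(1)}$.
\item Suppose that $B$ is solid, $\sup_i\|e_i\|<\infty$ and $\zeta\in B$ almost surely. If $N$ is regularly varying with index $\alpha>0$, then $D(N)-N^\gamma\zeta$ is $N^\gamma$-negligible.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{a:dep}. Parts 2) and 3) apply to every symmetric space that contains $(i^{-\gamma})_i$. Part 3) and Lemma~\ref{l:breiman} let us replace independence by a much weaker condition.

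\begin{cor}
In the setting of part 3), let $\kappa=\alpha/\gamma$. Suppose that the law of $\zeta$ given $N>n$ converges weakly in $B$ to the law of some $\zeta^*$ with $\Pp(\zeta^*\neq0)>0$. Suppose also that $\sup_{n\ge0}\E(\|\zeta\|^q\mid N>n)<\infty$ for some $q>\kappa$. Then $D(N)$ is regularly varying in $B$ with index $\kappa$, and \eqref{e:limit} holds with $\zeta^*$ in place of $\zeta$.
\end{cor}

Some condition on the dependence is needed. The next example uses a log-periodic perturbation, as do the counterexamples in \cite{JMRS}.

\begin{ex}\label{x:fail}
Let $B$ be as in part 3), let $\alpha>0$ and put $\kappa=\alpha/\gamma$. We construct a regularly varying randomised stopping time $N$ with index $\alpha$ for which even $\|D(N)\|$ is not regularly varying. The choice $B=c_0$ covers the maximum degree.

By \eqref{e:mellin} and Stirling's formula, $\zeta_1$ is unbounded, so $\|\zeta\|$ is not constant. Hence there are $n_0$ and $A\in\F_{ln_0}$ such that $\chi:=\mathbf 1_A-\Pp(A)$ satisfies $\E(\chi\|\zeta\|^\kappa)\ne0$. By continuity, $z:=\E(\chi\|\zeta\|^{\kappa-\mathrm i\theta})\ne0$ for some $\theta\in(0,\kappa)$. Given the graph process, let $R\ge1$ have the tail function
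\[
\tfrac12t^{-\kappa}\bigl(1+\tfrac12\chi\cos(\theta\log t)\bigr),\qquad t\ge1,
\]
which is decreasing because $\theta<\kappa$. Put $N=\max(n_0,\lceil R^{1/\gamma}\rceil)$. Then $\Pp(N>t)\sim t^{-\alpha}/2$, and
\[
t^\kappa\,\Pp(R\|\zeta\|>t)=\tfrac12\E\|\zeta\|^\kappa+\tfrac14\operatorname{Re}(zt^{\mathrm i\theta})+o(1).
\]
Since $N^\gamma-R$ is bounded, part 3) gives the same expansion for $t^\kappa\Pp(\|D(N)\|>t)$. Its main term is a positive, non-constant, periodic function of $\log t$. This rules out regular variation.
\end{ex}

\section{The Critical and Subcritical $\ell_p$-Norms}\label{s:small}

For $p\le1/\gamma$ and independent $N$, the sequence $D(N)$ is never regularly varying in $\ell_p$. Its norm can still have a regularly varying tail, which is then governed by the many younger vertices. Let
\[
\pi_k:=\frac1\gamma\,\frac{(\beta)_k}{(\beta+1/\gamma)_{k+1}},\qquad k\in\N_0,
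\]
be the familiar limiting in-degree distribution (cf.\ \cite[Chapter 8]{vdH}). Define $\rho_p(n)>0$ by
\[
\rho_p(n)^p:=\begin{cases}n\sum_{k\ge0}\pi_k(\beta+k)^p&\text{if }1\le p<1/\gamma,\\[2pt] (\beta)_p\,n\log(n+1)&\text{if }p=1/\gamma.\end{cases}
\]
These are the expected orders of $\|D(n)\|_p^p$; see \cite{BR} for the factor $\log n$ in the Barab\'asi--Albert case. What we need is the strength of the concentration around them.

\begin{prop}\label{p:conc}
Let $\eps>0$. If $1\le p<1/\gamma$, then $\Pp\bigl(\bigl|\|D(n)\|_p/\rho_p(n)-1\bigr|>\eps\bigr)$ is rapidly decreasing in $n$. If $p=1/\gamma$, this probability is at most $2\exp(-c(\log n)^{l/\beta})$ for some $c>0$ and all large $n$.
\end{prop}

See Appendix~\ref{a:conc} for the proof.

\begin{theorem}\label{t:small}
Let $1\le p\le1/\gamma$. For $N$ regularly varying with index $\alpha>0$, consider the relation
\begin{equation}\label{e:small}
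\Pp(\|D(N)\|_p>t)\sim\Pp(\rho_p(N)>t),
\end{equation}
which implies that $\|D(N)\|_p$ is regularly varying with index $\alpha p$.
\begin{enumerate}
\item If $p<1/\gamma$, then \eqref{e:small} holds whatever the dependence between $N$ and the graph.
\item If $p=1/\gamma$, then \eqref{e:small} holds when $N$ is independent of the graph.
\item If $p=1/\gamma$, then \eqref{e:small} holds for all such $N$, with arbitrary dependence and arbitrary $\alpha>0$, if and only if $\beta<l$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\rho_p$ is increasing and regularly varying with exponent $1/p$. So $\rho_p(N)$ is regularly varying with index $\alpha p$.

Suppose first that $p<1/\gamma$, or that $p=1/\gamma$ and $\beta<l$. Both $\|D(n)\|_p$ and $\rho_p(n)$ are at most $Cn$. Let $E_t$ be the event that $|\|D(n)\|_p/\rho_p(n)-1|>\eps$ for some $n\ge t/C$. Then
\[
\Pp\Bigl(\rho_p(N)>\frac t{1-\eps}\Bigr)-\Pp(E_t)\le\Pp(\|D(N)\|_p>t)\le\Pp\Bigl(\rho_p(N)>\frac t{1+\eps}\Bigr)+\Pp(E_t).
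\]
By Proposition~\ref{p:conc}, $\Pp(E_t)$ is rapidly decreasing. This proves 1) and the ``if'' part of 3).

Now let $p=1/\gamma$. By Minkowski's inequality and Lemma~\ref{l:est}, the $L^q$-norm of $\|D(n)\|_p^p$ is at most $C_q\sum_{i\le v+n}n/i$. Hence $\|D(n)\|_p/\rho_p(n)$ is bounded in every $L^q$, and it tends to $1$ in probability. Lemma~\ref{l:breiman} with $T=\rho_p(N)$ and $V=\|D(N)\|_p/T$ proves 2).

Finally let $\beta\ge l$, so that $p\ge2$. Let $R$ be the number of draws before the first draw of a colour other than $1$. Then $\Pp(R\ge k)=\prod_{j<k}(a_1+j)/S_j$, so $\log\Pp(R\ge k)\sim k\log\gamma$. Given the urn process, with $R=k$, let $U$ be uniform on the interval $(\Pp(R>k),\Pp(R\ge k))$. Then $U$ is uniform on $(0,1)$ and determines $R$. Put $N=\lceil U^{-1/\alpha}\rceil$. We have $\Pp(N>n)=n^{-\alpha}$, and
\[
R\sim\frac{\alpha\log N}{\log(1/\gamma)}\qquad\text{as }U\to0.
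\]
Given $U$, the urn follows its usual rules after draw $R+1$, and $C_1(R+1)=a_1+R$. By \eqref{e:mart} and \eqref{e:g}, for small $U$ the conditional mean of $D_1(N)$ is
\[
(a_1+R)\,g_{R+1,lN}(1)\sim R^{1-\gamma}(lN)^\gamma .
\]
Since $g_{k,m}(2)\le g_{k,m}(1)^2$, the conditional variance is at most the squared mean divided by $a_1+R$. Thus $D_1(N)^p/(lNR^{p-1})\to1$ in conditional probability as $U\to0$.

Choose $\alpha$ so large that $l\alpha/\log(1/\gamma)>2^p(\beta)_p$. As $R^{p-1}\ge R$, the conditional probability of $\|D(N)\|_p\ge2\rho_p(N)$ tends to one. So the ratio of the two sides of \eqref{e:small} has lower limit at least $2^{\alpha p}>1$.
\end{proof}

\begin{remark}
Two questions are not settled here. For independent $N$, we do not know whether regular variation of the maximum degree alone forces that of $N$. For dependent $N$, we have compared $D(N)$ with $N^\gamma\zeta$ only in the spaces of parts 1) and 3) of Theorem~\ref{t:dep}.
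\end{remark}

\appendix
\section{Proofs of the Auxiliary and Deferred Results}\label{s:app}

\subsection{Proof of Lemma \ref{l:est}}\label{a:est}

It suffices to treat integers $q\ge2$.

1) The claims on $\zeta_i$ follow from \eqref{e:mellin} and Stirling's formula. By \eqref{e:mart} and \eqref{e:g}, for $m\ge\max(m_i,1)$,
\begin{equation}\label{e:Cq}
\E C_i(m)^q\le(a_i)_q\,g_{m_i,m}(q)\le C_q(m/i)^{q\gamma}.
\end{equation}

2) Put $c_n^{-1}:=\lim_{k\to\infty}k^{-\gamma}g_{ln,lk}(1)$. Then $c_n=n^\gamma e^{O(1/n)}$ by \eqref{e:g}. For $i\le v+n$, \eqref{e:mart} and $L^1$-convergence give $\E(\zeta_i\mid\F_{ln})=D_i(n)/c_n$. For $i>v+n$ we have $m_i\ge ln$, and $C_i(m_i)=\beta$ is deterministic. So $\E(\zeta_i\mid\F_{m_i})$ is constant, and $\E(\zeta_i\mid\F_{ln})=\bz_i$.

3) For $i>v+n$ use 1). For $i\le v+n$ consider the martingale
\[
\E(\zeta_i\mid\F_m)=\frac{C_i(m)}{c_0\,g_{0,m}(1)},\qquad m\ge ln,
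\]
with differences $d_{m+1}$. We have $|d_{m+1}|\le Cm^{-\gamma}$ and $\E(d_{m+1}^2\mid\F_m)\le CC_i(m)m^{-1-2\gamma}$. By \eqref{e:Cq}, the latter has $L^{q/2}$-norm at most $C_qm^{-1-\gamma}$. Burkholder's inequality \cite[Theorem 21.1]{Bur} states that
\[
\Bigl\|\sum_m d_{m+1}\Bigr\|_{L^q}\le C_q\Bigl\|\sum_m\E(d_{m+1}^2\mid\F_m)\Bigr\|_{L^{q/2}}^{1/2}+C_q\bigl\|\sup_m|d_{m+1}|\bigr\|_{L^q}.
\]
It gives $\|D_i(n)/c_n-\zeta_i\|_{L^q}\le C_qn^{-\gamma/2}$. By 1) and 2), replacing $c_n$ with $n^\gamma$ costs $O(1/n)$.

4) For $k\ge s$, the first $k$ colours have total amount $\sigma_k$ at time $m_k$. Bernoulli's inequality gives $g_{m_k,m}(q)\le g_{m_k,m}(1)^q$. So \eqref{e:mart} yields $\E\Pi_k^q\le(\sigma_k)_q/\sigma_k^q$. This proves $L^q$-boundedness and the variance bound. Summing over $q$ gives $\E e^{\sigma_k\Pi_k/2}\le2^{\sigma_k}$, and the tail bound follows.

By \eqref{e:stick}, $\Pi_s=\Pi_k\prod_{s<j\le k}A_j$. The product is a positive martingale, so it converges almost surely. Its limit is $\Pi_s>0$, because $\Pi_k\to1$ in probability. Hence $\Pi_k\to1$ almost surely. Also $\Pi_s$, and with it $\zeta$, is a function of $(\psi_k)_k$.

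5) The density $f$ of $\xi_k$ is proportional to $y^{\beta-1}(1-\beta y/\sigma_k)_+^{b}$, where $b=\sigma_k-\beta-1\ge\sigma_k/2$. For $u\in(0,1)$ we have $(1-\lambda u)_+\le(1-u)e^{-(\lambda-1)u}$. Thus $\lambda f(\lambda y)\le\lambda^\beta e^{-\beta(\lambda-1)/2}f(y)$ for $y\ge1$. Integrate over $y>x$.\qed

\subsection{Proof of Proposition \ref{p:conv}}\label{a:conv}

1) The event $\{\zeta\in B\}$ equals $\{Q_k\zeta\in B\}$, so it is independent of $\G_k$ for every $k$. It is also determined by $(\psi_k)_k$. Hence it is trivial.

2) The main task is to show that $\|\zeta\|$ has all moments. The coordinates of $\zeta$ are dependent, and the projections $P_k$ need not be uniformly bounded. We therefore run the Hoffmann-J\o rgensen argument on suitably centred partial sums.

\emph{Step 1: centring.} For $k\ge k_0$, the vector $X_k:=P_k\zeta/\Pi_k$ is bounded and $\G_k$-measurable, and $\zeta=\Pi_kX_k+Q_k\zeta$. Choose a nondecreasing function $\phi\ge0$ with $\phi(t)\to\infty$ and $\E\phi(\|\zeta\|)\le1$. By \eqref{e:stick} and Fubini's theorem, there is a deterministic, finitely supported $x_k$ such that $W_k:=\Pi_kx_k+Q_k\zeta$ satisfies $\E\phi(\|W_k\|)\le1$. With $Y_k:=X_k-x_k$ we have
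\begin{equation}\label{e:dec}
\zeta=\Pi_kY_k+W_k,\qquad w(t):=\sup_{k\ge k_0}\Pp(\|W_k\|>t)\to0\quad(t\to\infty).
\end{equation}
Here $Y_k$ is $\G_k$-measurable and $(\Pi_k,W_k)$ is independent of $\G_k$. By \eqref{e:stick}, $X_k=A_kX_{k-1}+\bz_k\xi_ke_k$. Since $A_k$ is an affine function of $\xi_k$, it follows that
\begin{equation}\label{e:rec}
Y_k=A_kY_{k-1}+J_k,\qquad J_k=y_k+\xi_kz_k\qquad(k>k_0),
\end{equation}
with deterministic $y_k,z_k\in B$. Note that $0\le A_k\le\sigma_k/(\sigma_k-\beta)\le2$.

\emph{Step 2: a maximal inequality.} Let $t$ be so large that $\|Y_{k_0}\|\le t$ and $w(t/4)\le1/4$. Put $\tau:=\inf\{k>k_0:\|Y_k\|>t\}$. Chebyshev's inequality gives $\Pp(\Pi_k<1/2)\le4/\sigma_k\le1/4$. So, by \eqref{e:dec}, on $\{\tau=k\}$ the conditional probability of $\|\zeta\|>t/4$ given $\G_k$ is at least $1/2$. Therefore
\begin{equation}\label{e:ott}
\Pp(\tau<\infty)\le2\,\Pp(\|\zeta\|>t/4).
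\end{equation}
Letting $t\to\infty$ shows that $\sup_k\|Y_k\|<\infty$ almost surely. By \eqref{e:rec}, $J^*:=\sup_k\|J_k\|$ is finite as well.

\emph{Step 3: $J^*$ has all moments.} Let $\xi_k'$ be an independent copy of $\xi_k$. The variables $|\xi_k-\xi_k'|\,\|z_k\|$ are tight, and $\xi_k$ converges in law to the non-degenerate limit $G_1/\beta$. So $(z_k)$ is bounded, and then so is $(y_k)$. It follows that $\sup_k\xi_k\|z_k\|<\infty$ almost surely. By independence and the Borel--Cantelli lemma, there is $x>\sup_k\|z_k\|$ with $\sum_k\Pp(\xi_k\|z_k\|>x)<\infty$. Part 5) of Lemma~\ref{l:est} now gives
\[
\Pp\bigl(\sup_k\xi_k\|z_k\|>\lambda x\bigr)\le C\lambda^\beta e^{-\beta\lambda/2},\qquad\lambda\ge1.
\]

\emph{Step 4: conclusion.} Fix $q\ge1$. Since $(\Pi_k)$ is bounded in $L^{q+1}$, we can choose $K>1$ and then $t_0$ such that Step 2 applies for $t\ge t_0$ and
\[
\sup_{k\ge k_0}\Pp(3t\Pi_k+\|W_k\|>Kt)\le\sup_{k\ge k_0}\Pp(3\Pi_k>K-1)+w(t)\le\tfrac14(4K)^{-q},\qquad t\ge t_0.
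\]
On $\{\tau=\infty\}$ this gives $\Pp(\|\zeta\|>Kt\mid\G_k)\le1/4$ for all $k\ge k_0$. By L\'evy's zero--one law, $\|\zeta\|\le Kt$ almost surely on that event. On $\{\tau=k,\,J^*\le t\}$ we have $\|Y_k\|\le3t$ by \eqref{e:rec}, and so $\|\zeta\|\le3t\Pi_k+\|W_k\|$. Independence and \eqref{e:ott} yield
\[
\Pp(\|\zeta\|>Kt)\le\Pp(J^*>t)+\tfrac12(4K)^{-q}\,\Pp(\|\zeta\|>t/4),\qquad t\ge t_0.
\]
Integrate against $qt^{q-1}\dd t$ over $[0,u]$, and use $(4K)^{-1}\min(4\|\zeta\|,u)\le\min(\|\zeta\|/K,u)$. The result is
\[
\E\min(\|\zeta\|/K,u)^q\le2\bigl(t_0^q+\E(J^*)^q\bigr).
\]
Letting $u\to\infty$ gives $\E\|\zeta\|^q<\infty$.

In particular $\zeta$ is Bochner integrable. Since the coordinates are continuous, its mean is $\bz$, and \eqref{e:M} holds for the $B$-valued conditional expectation. A martingale of this form converges almost surely in any Banach space \cite[Section 3.3]{HNVW}, here to $\zeta$. Doob's inequality, applied to $\|M_n\|\le\E(\|\zeta\|\mid\F_{ln})$, gives the moments of $\sup_n\|M_n\|$.

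3) A limit in $B$ must equal $\zeta$, by continuity of the coordinates. The claim now follows from 2) and $D(n)/c_n=M_n-r_n$.\qed

\subsection{Proof of Theorem \ref{t:dep}}\label{a:dep}

Write $T=N^\gamma$ and $V_n=n^{-\gamma}D(n)-\zeta$. In all three parts, $\zeta\in B$ almost surely and $r_n\to0$. In part 1) this holds because we may take $p<\infty$, and the inclusion $\ell_p\subset B$ is continuous by the closed graph theorem.

We first show that there is a random variable $W\ge1$ with moments of all orders such that
\begin{equation}\label{e:W}
W^{-1}\le n^{-\gamma}\|D(n)\|\le W\quad\text{for all }n\in\N,\qquad\text{and hence}\qquad W^{-1}\le\|\zeta\|\le W.
\end{equation}
The upper bound follows from Proposition~\ref{p:conv}. For the lower bound, fix $q>0$ and choose $k\ge s$ with $\sigma_k\ge q+1$. Let $U(m)=C_1(m)+\dots+C_k(m)$. By \eqref{e:mart} and \eqref{e:g}, the process $(U(m))_{-q}/g_{m_k,m}(-q)$, $m>m_k$, is a positive martingale comparable to $(m^\gamma/U(m))^q$. The maximal inequality gives
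\[
\Pp\bigl(\sup_{m>m_k}m^\gamma/U(m)>x\bigr)\le Cx^{-q}.
\]
By continuity of the coordinates, $\|D(n)\|\ge cU(ln)$ for $n\ge k$, and $\|D(n)\|\ge cD_1(n)\ge c\beta$ for all $n$. As $q$ was arbitrary, \eqref{e:W} follows.

1) By Minkowski's inequality and Lemma~\ref{l:est}, for $q\ge p$,
\[
\bigl(\E\|V_n\|_p^q\bigr)^{p/q}\le C_q\sum_i\min(n^{-\gamma/2},i^{-\gamma})^p\le C_qn^{(1-\gamma p)/2}.
\]
With $\delta=(\gamma-1/p)/4$, the variable $W':=\sup_nn^\delta\|V_n\|$ therefore has all moments. Put $\theta=1-\delta/\gamma\in(0,1)$ and $L=\min(\|D(N)\|,\|T\zeta\|)$. By \eqref{e:W},
\[
\|D(N)-T\zeta\|\le W'T^\theta\le W'W^\theta L^\theta,
\]
and consequently
\[
\Pp(\|D(N)-T\zeta\|>t)\le\Pp\bigl(W'W^\theta>t^{(1-\theta)/2}\bigr)+\Pp\bigl(L>t^{(1+\theta)/(2\theta)}\bigr).
\]
The first term is rapidly decreasing, and $(1+\theta)/(2\theta)>1$. So if either $D(N)$ or $T\zeta$ is regularly varying, the difference is negligible with respect to its norm. This proves 1).

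2) By \eqref{e:W}, for every $\eps\in(0,1)$,
\[
\Pp(T>t^{1+\eps})-\Pp(W>t^\eps)\le\Pp(\|D(N)\|>t)\le\Pp(T>t^{1-\eps})+\Pp(W>t^\eps).
\]
Since $\Pp(W>t^\eps)$ is rapidly decreasing, the claim follows.

3) We show that $\Pp(\|V_n\|>\eps)$ is rapidly decreasing for every $\eps>0$. This suffices, because for every $K$
\[
\Pp(T\|V_N\|>t)\le\Pp(T>Kt)+\sum_{n^\gamma>\sqrt t}\Pp(\|V_n\|>1/K)+\Pp(2W>\sqrt t).
\]

We use Talagrand's inequality \cite[Theorem 3.1.1]{Tal}. For a product probability $\Pp$ and an event $A$, it states that
\[
\Pp\Bigl(x:\min_{y,y'\in A}\#\{i:x_i\notin\{y_i,y_i'\}\}\ge u\Bigr)\le2^{-u}\,\Pp(A)^{-2}.
\]
Consider the following function of the independent variables $\xi_i$:
\[
F_{k,j}:=\Bigl\|\sum_{k<i\le j}\bz_i\min(\xi_i,i^{\gamma/2})e_i\Bigr\|.
\]
By solidity it increases in $j$ and is at most $\|Q_k\zeta\|/\inf_{i>k}\Pi_i$, which tends to $0$ almost surely. So for large $k$ and all $j$, the event $A=\{F_{k,j}\le\eps\}$ has probability at least $1/2$. Each summand has norm at most $Ck^{-\gamma/2}$. If $(\xi_i)$ agrees with one of two points of $A$ in all but $u$ coordinates, then solidity gives $F_{k,j}\le2\eps+Cuk^{-\gamma/2}$. Hence
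\[
\Pp\bigl(\sup_jF_{k,j}>3\eps\bigr)\le4\cdot2^{-c\eps k^{\gamma/2}}.
\]
By Lemma~\ref{l:est}, outside an event of rapidly decreasing probability we have $\Pi_i\le2$ and $\xi_i\le i^{\gamma/2}$ for all $i>k$. In that case $\|Q_k\zeta\|\le2\sup_jF_{k,j}$. So $\Pp(\|Q_k\zeta\|>6\eps)$ is rapidly decreasing in $k$. By the Cauchy--Schwarz inequality, so is $\E(\|Q_k\zeta\|-6\eps)_+$.

Solidity and \eqref{e:M} give $\|Q_kD(n)\|/c_n\le\E(\|Q_k\zeta\|\mid\F_{ln})$. By the inequalities of Jensen and Markov, $\Pp(\|Q_kD(n)\|/c_n>7\eps)$ is rapidly decreasing in $k$, uniformly in $n$. Finally take $k=\lceil n^{\gamma/4}\rceil$. By Lemma~\ref{l:est}, the $L^q$-norm of $\|P_kV_n\|$ is at most $C_qn^{-\gamma/4}$ for every $q$. The claim follows from
\[
\|V_n\|\le\|P_kV_n\|+n^{-\gamma}\|Q_kD(n)\|+\|Q_k\zeta\|.
\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{p:conc}}\label{a:conc}

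\emph{Step 1: factorial power sums.} Fix $q\in[1,1/\gamma]$. Let $H_m:=\sum_i(C_i(m))_q$, where the sum runs over the colours present. Put $g_m:=g_{0,m}(q)\asymp m^{q\gamma}$ and $u_m:=\E H_m/g_m$.

Draw $j+1$ increases $H$ by an amount $\Delta_{j+1}\ge0$ with $\E(\Delta_{j+1}\mid\F_j)=qH_j/S_j$. Each new colour adds the constant $(\beta)_q$. Therefore $u_m$ is nondecreasing, and $L_m:=H_m/g_m-u_m$ is a martingale with
\[
L_{j+1}-L_j=\bigl(\Delta_{j+1}-\E(\Delta_{j+1}\mid\F_j)\bigr)/g_{j+1}.
\]
By \eqref{e:g},
\begin{equation}\label{e:EH}
\E H_{ln}\sim(\beta)_q\sum_{i\le n}(n/i)^{q\gamma}\sim\begin{cases}(\beta)_q\,n/(1-q\gamma)&\text{if }q<1/\gamma,\\(\beta)_q\,n\log n&\text{if }q=1/\gamma.\end{cases}
\end{equation}
We claim that, for $\eps\in(0,1)$ and large $m$,
\begin{equation}\label{e:H}
\Pp(|H_m-\E H_m|>\eps\,\E H_m)\le2\exp\bigl(-c\,u_m^{1/(q(1-\gamma))}\bigr).
\end{equation}

Write $u=u_m$, so that the event in question is $\{|L_m|>\eps u\}$. Since $(x)_q\asymp x^q$ on $[\beta,\infty)$, we have $H_j\le CS_j^q$, and so $|L_j|\le Cj^{q(1-\gamma)}$ for $j\ge1$. Thus $|L_j|\le\eps u/2$ for all $j\le k:=\lfloor c'u^{1/(q(1-\gamma))}\rfloor$, if $c'$ is small enough. We may assume that $k<m$.

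Stop $L$ at time $m$ or when $|L_j|$ first exceeds $\eps u$, whichever comes first. Before that time $H_j\le2ug_j$, and therefore
\[
\Delta_{j+1}\le C\max_iC_i(j)^{q-1}\le C(ug_j)^{1-1/q},\qquad \E(\Delta_{j+1}\mid\F_j)\le Cug_j/j .
\]
So the increment $L_{j+1}-L_j$ is bounded by $Cu^{1-1/q}j^{-\gamma}$, and its conditional variance is at most $Cu^{2-1/q}j^{-1-\gamma}$. From time $k$ on, the stopped martingale thus has increments bounded by $b=Cu^{1-1/q}k^{-\gamma}$ and predictable quadratic variation at most $w=Cu^{2-1/q}k^{-\gamma}$. By Freedman's inequality \cite{Fre}, such a martingale moves by $x$ or more with probability at most $2\exp(-x^2/(2w+2bx))$. For $x=\eps u/2$ this is at most $2\exp(-cu^{1/q}k^\gamma)$, which proves \eqref{e:H}.

\emph{Step 2: the case $p=1/\gamma$.} Take $q=p$. Then $u_m\asymp\log m$ and $1/(q(1-\gamma))=l/\beta$. For every $\eta>0$ we have $|x^p-(x)_p|\le\eta(x)_p+C_\eta$ on $[\beta,\infty)$. Hence
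\[
\bigl|\|D(n)\|_p^p-H_{ln}\bigr|\le\eta H_{ln}+C_\eta n,
\]
and the claim follows from \eqref{e:EH} and \eqref{e:H}.

\emph{Step 3: the case $p<1/\gamma$.} Let $\pi^{(n)}_k$ be $1/n$ times the number of colours with amount $\beta+k$ after $ln$ draws. For $q\in[1,1/\gamma)$ we have $u_m\asymp m^{1-q\gamma}$. By Step 1, for every $\delta>0$,
\begin{equation}\label{e:mom}
\Pp\Bigl(\Bigl|\sum_k\pi_k^{(n)}(\beta+k)_q-\frac{(\beta)_q}{1-q\gamma}\Bigr|>\delta\Bigr)\quad\text{is rapidly decreasing.}
\end{equation}
The sequence $\pi$ has exactly these moments. Indeed, $b_k:=\pi_k(\beta+k)_q(\beta+k+1/\gamma)$ satisfies
\[
b_0=(\beta)_q/\gamma,\qquad b_k\to0,\qquad b_k-b_{k+1}=(1/\gamma-q)\,\pi_k(\beta+k)_q .
\]
No other nonnegative sequence $\pi'$ has these moments for all rational $q\in[1,1/\gamma)$. This is because
\[
\sum_k\pi'_k(\beta+k)_q=\int_0^\infty y^{q+\beta-1}e^{-y}\sum_k\frac{\pi_k'\,y^k}{\Gamma(\beta+k)}\dd y,
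\]
and a Mellin transform on an interval determines the underlying measure, and hence the power series.

Now consider any deterministic sequence of measures on $\N_0$ whose moments converge to those of $\pi$ for all rational $q\in[1,1/\gamma)$. Each of these moments, and also the integral of $(\beta+k)^p$, is uniformly integrable along the sequence, since a moment of higher order is bounded. So every pointwise subsequential limit equals $\pi$, and the integrals of $(\beta+k)^p$ converge to $\sum_k\pi_k(\beta+k)^p$.

Arguing by contradiction, we obtain for each $\eps>0$ finitely many exponents $q$ and a $\delta>0$ with the following property. Whenever the moments of a measure $\pi'$ for these $q$ are within $\delta$ of those of $\pi$,
\[
\Bigl|\sum_k(\pi_k'-\pi_k)(\beta+k)^p\Bigr|\le\eps.
\]
Apply this to $\pi^{(n)}$, and note that $\|D(n)\|_p^p$ differs from $n\sum_k\pi_k^{(n)}(\beta+k)^p$ by at most $\beta^p$. Together with \eqref{e:mom} this completes the proof.\qed

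\begin{thebibliography}{99}\small
\bibitem{BA} A.-L. Barab\'asi and R. Albert (1999). Emergence of scaling in random networks. \emph{Science} 286, 509--512.
\bibitem{BMM} B. Basrak, N. Milin\v{c}evi\'c and I. Molchanov (2025). Foundations of regular variation on topological spaces. arXiv:2503.00921.
\bibitem{BBCS} N. Berger, C. Borgs, J. T. Chayes and A. Saberi (2014). Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42, 1--40.
\bibitem{BR} B. Bollob\'as and O. Riordan (2003). Mathematical results on scale-free random graphs. In \emph{Handbook of Graphs and Networks}, Wiley-VCH, 1--34.
\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady (2001). The degree sequence of a scale-free random graph process. \emph{Random Structures Algorithms} 18, 279--290.
\bibitem{Bur} D. L. Burkholder (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 19--42.
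\bibitem{FM} A.-L. Foug\`eres and C. Mercadier (2012). Risk measures and multivariate extensions of Breiman's theorem. \emph{J. Appl. Probab.} 49, 364--384.
\bibitem{Fre} D. A. Freedman (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.
\bibitem{HJ} J. Hoffmann-J\o rgensen (1974). Sums of independent Banach space valued random variables. \emph{Studia Math.} 52, 159--186.
\bibitem{vdH} R. van der Hofstad (2017). \emph{Random Graphs and Complex Networks}, Vol. 1. Cambridge University Press.
\bibitem{HL} H. Hult and F. Lindskog (2006). Regular variation for measures on metric spaces. \emph{Publ. Inst. Math. (Beograd)} 80(94), 121--140.
\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis (2016). \emph{Analysis in Banach Spaces}, Vol. I. Springer.
\bibitem{JMRS} M. Jacobsen, T. Mikosch, J. Rosi\'nski and G. Samorodnitsky (2009). Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws. \emph{Ann. Appl. Probab.} 19, 210--242.
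\bibitem{JZ} A. Jan\ss en and M. Ziegenbalg (2023). Multivariate regular variation of preferential attachment models. arXiv:2310.02785. Journal version published online in May 2025; our numbering follows the arXiv version.
\bibitem{LRR} F. Lindskog, S. I. Resnick and J. Roy (2014). Regularly varying measures on metric spaces: hidden regular variation and hidden jumps. \emph{Probab. Surv.} 11, 270--314.
\bibitem{MRR} K. Maulik, S. I. Resnick and H. Rootz\'en (2002). Asymptotic independence and a network traffic model. \emph{J. Appl. Probab.} 39, 671--699.
\bibitem{Mori} T. F. M\'ori (2005). The maximum degree of the Barab\'asi--Albert random tree. \emph{Combin. Probab. Comput.} 14, 339--348.
\bibitem{PRR} E. Pek\"oz, A. R\"ollin and N. Ross (2017). Joint degree distributions of preferential attachment random graphs. \emph{Adv. Appl. Probab.} 49, 368--387.
\bibitem{Sen} D. S\'enizergues (2021). Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.} 26; arXiv:1904.07115.
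\bibitem{Tal} M. Talagrand (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 73--205.
\bibitem{WR} T. Wang and S. I. Resnick (2021). Asymptotic dependence of in- and out-degrees in a preferential attachment model with reciprocity. arXiv:2108.03278.
\end{thebibliography}

\end{document}
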